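\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The boundary layer of a discrete pile-up]{The boundary layer of a discrete pile-up of dislocation walls in the full intermediate regime}
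\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ dislocation walls, or more general repelling particles, which interact over distances of order $1/\gamma_n$ and are pressed against a lock. We prove first-order $\Gamma$-convergence of the discrete energy to a continuum boundary-layer energy in the whole regime $1\ll\gamma_n\ll n$. For dislocation walls this was known only for $\gamma_n\ll\sqrt{n/\log n}$. The interaction potential is only required to be repulsive, integrable and positive definite. For convex potentials with finite first moment we also determine the minimal energy up to $o(1/\gamma_n)$. As applications, we explain an anomalous exponent in earlier numerical computations and show that the boundary-layer correction for dislocation walls changes sign infinitely often.
\end{abstract}

\maketitle

\section{Introduction and motivation}

When a metal is sheared, dislocations glide until they meet an obstacle, and accumulate in front of it. The stress on the obstacle depends on how the nearest dislocations are arranged, and this is where continuum descriptions are least reliable.

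A tractable model consists of $n$ periodic walls of edge dislocations at positions $0\le x_1\le\dots\le x_n$, together with a locked wall at $x_0=0$. In the scaling of \cite{GPPS,GMPS} its energy is
\begin{equation}\label{En}
E_n(x)=\frac{\gamma_n}{n^2}\sum_{0\le i<j\le n}V\big(\gamma_n(x_j-x_i)\big)+\frac1n\sum_{i=1}^nU(x_i),
\end{equation}
where
\begin{equation}\label{wall}
V(x)=\frac{2|x|}{e^{2|x|}-1}-\log\big(1-e^{-2|x|}\big),\qquad U(x)=x.
\end{equation}
We allow general potentials $V$ and $U$ (see Section~\ref{s:ass}), and consider the regime
\begin{equation}\label{regime}
\gamma_n\to\infty,\qquad \e_n:=\gamma_n/n\to0 .
\end{equation}
In this regime the range of the interaction is much longer than the typical distance between walls, and much shorter than the pile-up. Geers, Peerlings, Peletier and Scardia \cite{GPPS} showed for \eqref{wall} that $E_n$ $\Gamma$-converges to the following functional on probability densities:
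\[
E(\rho)=\int_0^\infty\big(a\rho^2+U\rho\big),\qquad a:=\int_0^\infty V .
\]
Its unique minimiser is $\rho_*=(\lambda-U)^+/(2a)$, where $\lambda$ is fixed by $\int\rho_*=1$. We set
\[
s:=\lambda-U(0),\qquad \rho_0:=\rho_*(0)=s^+/(2a).
\]

The density $\rho_*$ misses a boundary layer of width $1/\gamma_n$ at the lock, which was identified by Hall \cite{Hall} through formal asymptotics. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} analysed this layer after replacing $E_n$ by
\[
E_\gamma(\mu)=\frac\gamma2\iint V(\gamma(x-y))\,\mu(dx)\mu(dy)+\int U\,d\mu .
\]
They proved that $\gamma(E_\gamma-E_\gamma(\rho_*))$ $\Gamma$-converges to the energy $F$ in \eqref{F} below, and left the discrete problem open. Van Meurs \cite{vM} then proved that $\gamma_n(E_n-E_{\gamma_n}(\rho_*))$ $\Gamma$-converges to $F$ for a class of convex potentials with finite first moment, provided that
\begin{equation}\label{vMrange}
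\gamma_n\ll\sqrt{n/\log n}\qquad\text{or}\qquad \gamma_n\ll n^{\frac{1-b}{2-b}},
\end{equation}
according to whether the singularity of $V$ is logarithmic or of order $|x|^{-b}$ with $0<b<1$. He raised the question whether, beyond \eqref{vMrange}, one can identify and subtract a diverging term so as to recover the same limit. For $\gamma_n\sim n$ the situation is different, since the boundary layer remains discrete; see \cite{HHM} for the case of a bounded domain.

In this paper we answer this question in the whole regime \eqref{regime}.

\subsection{Approximation of $E_n$ by $\Gamma$-expansion}
We describe a configuration by its blow-up at the lock, and measure its energy from the minimum:
\[
\mu_n:=\e_n\sum_{i=1}^n\delta_{\gamma_nx_i},\qquad G_n(\mu_n):=\gamma_n\big(E_n(x)-\min E_n\big).
\]
On all other non-negative Radon measures on $[0,\infty)$ we set $G_n=\infty$. Below, $\|\cdot\|$ is the energy seminorm of the kernel $V$, and $\cB_+$ is the class of non-negative measures on $[0,\infty)$ with locally finite energy and uniformly bounded mass on unit intervals.

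\begin{thm}\label{t:main}
Assume (A1)--(A4) of Section~\ref{s:ass} and \eqref{regime}. There is exactly one $\mu_*\in\cB_+$ for which $\zeta:=V*\mu_*-s$ satisfies
\begin{equation}\label{eq}
\zeta\ge0\quad\text{a.e. on }(0,\infty),\qquad \zeta=0\quad\mu_*\text{-a.e.}
\end{equation}
Sequences with bounded $G_n$ are vaguely precompact, and $G_n$ $\Gamma$-converges in the vague topology to
\begin{equation}\label{G}
G(\mu):=\frac12\|\mu-\mu_*\|^2+\int\zeta\,d\mu\quad\text{if }\mu\in\cB_+,\qquad G(\mu):=\infty\quad\text{otherwise.}
\end{equation}
The blow-ups of any minimisers of $E_n$ converge vaguely to $\mu_*$.
\end{thm}

If $m_1:=\int_0^\infty xV(x)\,dx$ is finite, the energy of \cite{GMPS} is (see Remark~\ref{r:T})
\begin{equation}\label{F}
F(\nu):=\frac12\|\nu\|^2-\int g\,d\nu,\qquad g(x):=\rho_0\int_x^\infty V .
\end{equation}
Its domain $\mathcal A$ consists of the signed measures $\nu\ge-\rho_0\cL$ on $[0,\infty)$ with $\|\nu\|<\infty$ and uniformly bounded variation on unit intervals. Here $\cL$ is Lebesgue measure on $[0,\infty)$, and we set $F=\infty$ outside $\mathcal A$.

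\begin{cor}\label{c:F}
If in addition $m_1<\infty$ and $s\ge0$, then $\nu_*:=\mu_*-\rho_0\cL$ minimises $F$, and
\[
G(\rho_0\cL+\nu)=F(\nu)-\min F .
\]
Thus, in the variable $\nu_n:=\mu_n-\rho_*(\cdot/\gamma_n)$, the functionals $G_n+\min F$ $\Gamma$-converge to $F$.
\end{cor}

The condition $s\ge0$ holds whenever the pile-up reaches the lock, for instance if $U(x)=x$.

\subsection{Approximation of the minimal energy}
For convex $V$ we make the subtracted term explicit. The energy per unit length of an equispaced array leads to the local (Cauchy--Born) problem
\begin{equation}\label{CB}
f_\e(\rho):=\e\rho\sum_{k=1}^\infty V\Big(\frac{k\e}\rho\Big),\qquad
E^\e(\rho):=\int_0^\infty\big(f_\e(\rho)+U\rho\big),\qquad e_n:=\min E^{\e_n},
\end{equation}
where $f_\e(0):=0$ and the minimum is over probability densities.

\begin{thm}\label{t:exp}
In the setting of Corollary~\ref{c:F}, let $V$ be convex on $(0,\infty)$. Let $U$ be of class $C^1$, and suppose that every bounded interval splits into finitely many intervals on which $U$ is monotone. Then, with $c_0:=\frac12m_1\rho_0^2$,
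\begin{equation}\label{expansion}
\min E_n=e_n+\frac{\min F-c_0}{\gamma_n}+o\Big(\frac1{\gamma_n}\Big).
\end{equation}
Consequently $\gamma_n(E_n-e_n)+c_0$ $\Gamma$-converges to $F$ throughout the regime \eqref{regime}. On the other hand, $\gamma_n(E_n-E_{\gamma_n}(\rho_*))$ $\Gamma$-converges to $F$ if and only if
\begin{equation}\label{threshold}
\gamma_n\int_0^{\gamma_n/n}V\to0 .
\end{equation}
\end{thm}

If $V(x)$ is comparable to $-\log|x|$ or to $|x|^{-b}$ near $0$, then \eqref{threshold} is \eqref{vMrange}. The range in \cite{vM} is therefore optimal for the normalisation used there.

\subsection{Conclusion and comments}
The profile found in \cite{GMPS} thus describes the discrete boundary layer for every $1\ll\gamma_n\ll n$.

\emph{Conditions on $V$.} Theorem~\ref{t:main} requires no convexity, no moment, no strict positivity or regularity of $\widehat V$, and no bound on the singularity beyond integrability. The condition $\widehat V\ge0$ cannot be dropped without changing the bulk problem. Indeed, if $\widehat V(k)<0$, independent points with density proportional to $\rho_*(x)(1+\cos2\pi k\gamma_nx)$ give $\limsup\min E_n\le E(\rho_*)+\frac14\widehat V(k)\int\rho_*^2<\min E$.

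\emph{Method.} Beyond \eqref{vMrange} the effect of discreteness on the bulk energy is no longer small compared with the energy of the boundary layer. In the proof of Theorem~\ref{t:main} we therefore only compare discrete configurations with each other. We rearrange the particles near the lock, and use the bulk as a reservoir which supplies or absorbs mass at the price $\lambda$. The limit is identified by a Caccioppoli-type estimate, based on a variant of the IMS localisation formula \cite{CFKS}. For Theorem~\ref{t:exp} we write $V$ as a mixture of tent functions, as in P\'olya's criterion \cite{Polya}. This turns $E_n$ into the restriction of a convex functional of the measure. We bound it from below by duality, and from above with the shifted quantile configurations known from the theory of strictly correlated electrons \cite{Seidl,CDD}.

\emph{Numerical observations.} Section~\ref{s:wall} accounts for two observations in \cite{GMPS}. The energy gap tabulated there is of order $1/\gamma_n+\gamma_n^2/n^2$, and the `dip' of $\nu_*$ is followed by infinitely many others.

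\emph{What is not covered.} We prove convergence of measures, and not of the individual distances between neighbouring walls. We do not describe the profile at the free end of the pile-up.

\medskip
Section~\ref{s:zero} treats the bulk. Theorem~\ref{t:main} and Corollary~\ref{c:F} are proved in Section~\ref{s:first}, and Theorem~\ref{t:exp} in Section~\ref{s:exp}. Section~\ref{s:wall} concerns the potentials \eqref{wall}. Two technical steps are postponed to the appendices.

\subsection{Assumptions and notation}\label{s:ass}
Throughout we assume:
\begin{itemize}
\item[(A1)] $V:\R\to[0,\infty]$ is even, and is non-increasing and right-continuous on $[0,\infty)$.
\item[(A2)] $0<a=\int_0^\infty V<\infty$.
\item[(A3)] $\widehat V(k):=\int_\R V(x)e^{-2\pi ikx}\,dx\ge0$ for all $k\in\R$.
\item[(A4)] $U:[0,\infty)\to[0,\infty)$ is continuous, and $U(x)\to\infty$ as $x\to\infty$.
\end{itemize}
Right-continuity only selects the lower semicontinuous representative of $V$, so that $E_n$ attains its minimum. We fix $r_0>0$ with $V(r_0)>0$, and write $\gamma=\gamma_n$ and $\e=\e_n$. All statements about sequences also apply along subsequences. We use the following notation.

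\medskip
\begin{center}\small
\begin{tabular}{ll}
$\weakto$ & vague convergence (against $C_c(\R)$); narrow convergence is against $C_b(\R)$\\
$\ip\tau\sigma$ & $\iint V(x-y)\,\tau(dx)\sigma(dy)$\\
$N(\tau)$ & $\sup_x|\tau|([x,x+1])$\\
$\cK$ & compactly supported signed measures $\sigma$ on $\R$ with $\ip{|\sigma|}{|\sigma|}<\infty$\\
$\cB$ & signed measures $\tau$ with $N(\tau)<\infty$ and $\tau|_I\in\cK$ for all bounded intervals $I$\\
$\cB_+$ & non-negative elements of $\cB$ supported in $[0,\infty)$\\
$\sigma_h$ & $\sigma*j_h$, where $j_h=h^{-1}j(\cdot/h)$ and $j\in C_c^\infty(0,1)$ is a probability density
\end{tabular}
\end{center}
\medskip

By monotonicity of $V$,
\begin{equation}\label{tail}
\int_{|y-x|\ge R}V(x-y)\,|\tau|(dy)\le2N(\tau)\int_{R-1}^\infty V\qquad(R\ge1).
\end{equation}
Hence
\begin{equation}\label{cont}
\ip{\tau_n}\varphi\to\ip\tau\varphi\qquad\text{if }\tau_n\weakto\tau,\quad\sup_nN(\tau_n)<\infty,\quad\varphi\in C_c(\R).
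\end{equation}
The next lemma is proved in Appendix~\ref{a:form}.

\begin{lem}\label{l:form}
The classes $\cK$ and $\cB$ are vector spaces. For $\tau\in\cB$ and $\sigma\in\cK$ the integral $\ip\tau\sigma$ converges absolutely, and $\|\sigma\|^2:=\ip\sigma\sigma=\int\widehat V|\widehat\sigma|^2$. Moreover, $\|\sigma_h\|\to\|\sigma\|$ and $\ip\tau{\sigma_h}\to\ip\tau\sigma$ as $h\downarrow0$.
\end{lem}

We extend the seminorm to all $\tau$ with $N(\tau)<\infty$ by
\begin{equation}\label{norm}
\|\tau\|^2:=\sup_{\varphi\in C_c^\infty(\R)}\big(2\ip\tau\varphi-\ip\varphi\varphi\big)\in[0,\infty].
\end{equation}
By \eqref{cont}, it is lower semicontinuous under vague convergence with bounded $N$. For $\tau\in\cB$, Lemma~\ref{l:form} allows us to take the supremum over $\varphi\in\cK$. Hence the two definitions agree on $\cK$, and replacing $\varphi$ by $\varphi+\sigma$ gives
\begin{equation}\label{square}
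\|\tau+\sigma\|^2=\|\tau\|^2+2\ip\tau\sigma+\|\sigma\|^2\qquad(\tau\in\cB,\ \sigma\in\cK).
\end{equation}

\section{Zero-order convergence}\label{s:zero}

In this section we show that configurations of low energy approach $\rho_*$, and that their bulk acts as a reservoir. It is convenient to let the number of particles vary. A \emph{configuration} $Y=(y_i)$ is a finite family of points of $[0,\infty)$, in the blown-up variable. We set
\begin{gather*}
\mu_Y:=\e\sum_i\delta_{y_i},\qquad\bar\mu_Y:=\frac1n\sum_i\delta_{y_i/\gamma},\qquad W_n(Y):=\e^2\sum_{i<j}V(y_i-y_j),\\
H_n(Y):=W_n(Y)+\int\big(\e V(y)+U(y/\gamma)\big)\,\mu_Y(dy).
\end{gather*}
Then $H_n(\gamma x_1,\dots,\gamma x_n)=\gamma E_n(x)$, and all terms in $H_n$ are non-negative. We call a sequence $(Y_n)$ \emph{almost optimal} if
\[
\#Y_n/n\to1\qquad\text{and}\qquad\limsup H_n(Y_n)/\gamma\le E(\rho_*).
\]

The kernel $V(x-y)$ is an increasing limit of non-negative functions in $C_c(\R^2)$. For each such function the diagonal terms $i=j$ vanish as $\e\to0$. Therefore, if $\mu_{Y_n}\weakto\alpha$ and $\mu_{Z_n}\weakto\beta$, then
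\begin{equation}\label{lsc}
\liminf W_n(Y_n)\ge\tfrac12\ip\alpha\alpha,\qquad\liminf\ip{\mu_{Y_n}}{\mu_{Z_n}}\ge\ip\alpha\beta .
\end{equation}

For the wall potential the following lemma is essentially contained in \cite{GPPS}. Our proof uses the classical comparison between transfinite diameter and capacity.

\begin{lem}\label{l:zero}
\begin{enumerate}[(i)]
\item If $\bar\mu_{Y_n}$ converges narrowly and $\liminf W_n(Y_n)/\gamma<\infty$, then the limit has a density $\rho$, and $\liminf W_n(Y_n)/\gamma\ge a\int\rho^2$.
\item If $(Y_n)$ is almost optimal, then $\bar\mu_{Y_n}\to\rho_*$ narrowly.
\item $\limsup\min E_n\le E(\rho_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\delta\in(0,a)$. Let $\sigma\in\cK$ be a probability measure on $[0,L]$, and let $\varphi$ be the indicator function of $(-\sqrt L,L+\sqrt L)$. By the Cauchy--Schwarz inequality,
\[
\|\sigma\|^2\ge\frac{\ip\sigma\varphi^2}{\|\varphi\|^2}\ge\frac{\big(2\int_0^{\sqrt L}V\big)^2}{2a(L+2\sqrt L)}\ge\frac{2a-\delta}L
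\]
for a sufficiently large $L$, which we now fix. By compactness and \eqref{lsc} with weights $1/k$, any $k$ points in an interval of length $L$ satisfy
\[
\sum_{i<j}V(y_i-y_j)\ge(a-\delta)\frac{k^2}L-Ck ,
\]
where the last term is needed only for finitely many $k$. We sum over a partition into intervals of length $L$ and discard the remaining interactions. This gives $W_n(Y_n)/\gamma\ge(a-\delta)\int\rho_n^2-C\e$, where $\rho_n$ is the histogram of $\bar\mu_{Y_n}$ with bins of width $L/\gamma$. Since $\rho_n$ and $\bar\mu_{Y_n}$ have the same limit, (i) follows from weak lower semicontinuity in $L^2$.

(ii) The sequence is tight by (A4). By (i), every limit point is a probability density $\rho$ with $E(\rho)\le E(\rho_*)$, and hence equals $\rho_*$.

(iii) For independent points with law $\rho_*$, Young's inequality bounds the expectation of $E_n$ by $E(\rho_*)+a\|\rho_*\|_\infty/n$.
\end{proof}

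Fix a compact interval $J\subset(0,\infty)$ of positive length on which $\rho_*>0$. Then $2a\rho_*+U=\lambda$ on $J$. Changing a configuration inside $\gamma J$ does not affect the vague limit of $\mu_{Y_n}$.

\begin{lem}\label{l:res}
Let $(Y_n)$ be almost optimal, and let $k_n=o(n)$ be integers. For large $n$ there are configurations $Y_n'$ which agree with $Y_n$ outside $\gamma J$ and satisfy
\[
\#Y_n'=\#Y_n+k_n,\qquad H_n(Y_n')\le H_n(Y_n)+\lambda\e k_n+o(\e|k_n|).
\]
\end{lem}

\begin{proof}
It suffices to obtain the bound in expectation for a random $Y_n'$.

If $k_n\ge0$, fix a continuous probability density $\varphi$ supported in $J$. Add the points $\gamma X_1,\dots,\gamma X_{k_n}$, where the $X_i$ are independent with law $\varphi$. With $V_\gamma:=\gamma V(\gamma\,\cdot)$, the expected increase of $H_n$ is at most
\[
\e k_n\Big[\int V_\gamma*\varphi\;d\big(\bar\mu_{Y_n}+\tfrac1n\delta_0\big)+\int U\varphi+\frac{k_n}n\,a\int\varphi^2\Big].
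\]
Since $V_\gamma*\varphi\to2a\varphi$ uniformly, the bracket tends to $\int(2a\rho_*+U)\varphi=\lambda$.

If $k_n<0$, let $Z_n:=Y_n\cap\gamma J$. Then $\bar\mu_{Z_n}\to\rho_*|_J$ narrowly, and $t:=|k_n|/\#Z_n\to0$. Delete a uniformly chosen subset of $Z_n$ of size $|k_n|$. Each point of $Z_n$ is deleted with probability $t$, and each pair survives with probability at most $(1-t)^2$. So the expected decrease of $H_n$ is at least
\[
\e|k_n|\,\frac n{\#Z_n}\Big[(2-t)\frac{W_n(Z_n)}\gamma+\int U\,d\bar\mu_{Z_n}\Big].
\]
By Lemma~\ref{l:zero}(i), the lower limit of the bracket is at least $\int_J(2a\rho_*+U)\rho_*=\lambda\lim\#Z_n/n$.
\end{proof}

\section{First-order Gamma-convergence}\label{s:first}

\subsection{Preliminary results}
\emph{Local variations.} A \emph{variation} of $\mu\in\cB_+$ is a measure $\sigma\in\cK$ such that $\mu+\sigma\in\cB_+$. It need not have zero mass. We define its cost, and the largest amount of energy that a variation can release, by
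\begin{equation}\label{D}
\Delta(\mu;\sigma):=\ip\mu\sigma-s\,\sigma(\R)+\tfrac12\|\sigma\|^2,\qquad D(\mu):=-\inf_\sigma\Delta(\mu;\sigma)\in[0,\infty].
\end{equation}

\emph{Equilibria.} We call any solution $\mu_*\in\cB_+$ of \eqref{eq} an \emph{equilibrium}. If $\zeta\ge0$ a.e.\ on $(0,\infty)$, then Lemma~\ref{l:form} gives $\int\zeta\,d\beta=\lim_h\int\zeta\,d\beta_h\ge0$ for all $\beta\in\cK\cap\cB_+$. Applying this to restrictions of $\mu$, we find that
\begin{equation}\label{qe}
\zeta\ge0\quad\mu\text{-a.e., for every }\mu\in\cB_+ .
\end{equation}
If $D(\mu_*)=0$, then $\mu_*$ is an equilibrium. Indeed, the variations $t\varphi$ with $0\le\varphi\in C_c(0,\infty)$ and $t\downarrow0$ give the first condition in \eqref{eq}. The variations $-t\mu_*|_{[0,R]}$ give $\int_{[0,R]}\zeta\,d\mu_*\le0$, which together with \eqref{qe} gives the second.

\subsection{Key estimates}
The first two lemmas concern the discrete energy, and the other two the limit.

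\begin{lem}\label{l:comp}
If $\#Y_n=n$ and $G_n(\mu_{Y_n})\le C$, then $(Y_n)$ is almost optimal, $\sup_nN(\mu_{Y_n})<\infty$, and every vague limit point of $\mu_{Y_n}$ belongs to $\cB_+$.
\end{lem}

\begin{proof}
Almost optimality follows from Lemma~\ref{l:zero}(iii). Let $I_n$ be intervals of bounded length, and set $k_n:=\#(Y_n\cap I_n)$. The distribution functions of $\bar\mu_{Y_n}$ converge uniformly to that of $\rho_*$, so $k_n=o(n)$. Deleting $Y_n\cap I_n$ lowers $H_n$ by at least $W_n(Y_n\cap I_n)$ and leaves an almost optimal sequence. We put $k_n$ points back by Lemma~\ref{l:res}. The result has energy at least $\gamma\min E_n$, and hence
\begin{equation}\label{local}
W_n(Y_n\cap I_n)\le C+(\lambda+1)\e k_n\qquad\text{for large }n.
\end{equation}
Choose $I_n$ of length $r_0$ with $k_n$ maximal. The left-hand side is at least $\frac12V(r_0)\,\e k_n(\e k_n-\e)$, so $\e k_n$ is bounded. This bounds $N(\mu_{Y_n})$. Finally, \eqref{local} with $I_n=[0,R]$ and \eqref{lsc} show that limit points have locally finite energy.
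\end{proof}

\begin{lem}\label{l:surg}
Let $(Y_n)$ be as in Lemma~\ref{l:comp}, with $\mu_{Y_n}\weakto\mu$, and let $\sigma$ be a variation of $\mu$. Then there are configurations $Y_n'$ of $n$ points such that
\[
\mu_{Y_n'}\weakto\mu+\sigma,\qquad\limsup\big(H_n(Y_n')-H_n(Y_n)\big)\le\Delta(\mu;\sigma).
\]
\end{lem}

\begin{proof}
Choose $R$ with $\supp\sigma\subset[0,R]$ and $\mu(\{R\})=0$. Set $\alpha:=\mu|_{[0,R]}$, $\mu':=\mu-\alpha$ and $\beta:=\alpha+\sigma\ge0$. Then
\begin{equation}\label{split}
\Delta(\mu;\beta-\alpha)=\Big(\tfrac12\|\beta\|^2+\ip{\mu'}\beta\Big)-\Big(\tfrac12\|\alpha\|^2+\ip{\mu'}\alpha\Big)-s\,(\beta-\alpha)(\R).
\end{equation}
The vague topology on non-negative measures is metrisable. By Lemma~\ref{l:form} and a diagonal argument we may therefore replace $\beta$ by $\beta_h$, keeping $\alpha$ fixed. So we assume that $\beta$ has a density in $C_c^\infty(0,\infty)$.

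\emph{Step 1. Removal.} Let $A_n:=Y_n\cap[0,R]$ and $Z_n:=Y_n\setminus A_n$. Then $\mu_{A_n}\to\alpha$ narrowly and $\mu_{Z_n}\weakto\mu'$. By \eqref{lsc} and the continuity of $U$,
\[
\liminf\big(H_n(Y_n)-H_n(Z_n)\big)\ge\tfrac12\|\alpha\|^2+\ip{\mu'}\alpha+U(0)\alpha(\R).
\]

\emph{Step 2. Insertion.} Let $B_n$ consist of $\lfloor\beta(\R)/\e\rfloor$ independent points with law $\beta/\beta(\R)$; it is empty if $\beta=0$. By \eqref{cont}, the non-negative random variable
\[
\Xi_n:=W_n(B_n)+\ip{\mu_{Z_n}+\e\delta_0}{\mu_{B_n}}
\]
satisfies $\mathbb E\,\Xi_n\to\frac12\|\beta\|^2+\ip{\mu'}\beta$. By the law of large numbers there are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ on which the bounded-Lipschitz distance from $\mu_{B_n}$ to $\beta$ tends uniformly to zero. Choose a realisation in $\Omega_n$ with $\Xi_n\le\mathbb E\,\Xi_n/\mathbb P(\Omega_n)$. Then $\mu_{B_n}\to\beta$ narrowly, and
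\[
\limsup\big(H_n(Z_n\cup B_n)-H_n(Z_n)\big)\le\tfrac12\|\beta\|^2+\ip{\mu'}\beta+U(0)\beta(\R).
\]

\emph{Step 3. Restoring the number of particles.} The integers $k_n:=\#A_n-\#B_n$ satisfy $\e k_n\to(\alpha-\beta)(\R)$, so $k_n=O(n/\gamma)$. By Steps 1 and 2, the sequence $(Z_n\cup B_n)$ is almost optimal. Lemma~\ref{l:res} turns it into a sequence $Y_n'$ with $n$ points, at a cost of at most $\lambda(\alpha-\beta)(\R)+o(1)$. Since $s=\lambda-U(0)$, the three contributions add up to \eqref{split}.
\end{proof}

To identify $D$ we need to cut off measures of infinite mass. For $R\ge1$ let $\vartheta_R$ equal $\pi/2$ on $(-\infty,R]$, vanish on $[2R,\infty)$, and be affine in between. Set
\[
\chi_R:=\sin\vartheta_R,\qquad\psi_R:=1-\cos\vartheta_R,\qquad K_R(x,y):=V(x-y)\big[1-\cos(\vartheta_R(x)-\vartheta_R(y))\big],
\]
with $K_R(x,x):=0$. For $\tau\in\cB$ supported in $[0,\infty)$, the addition formula for the cosine gives
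\begin{equation}\label{IMS}
2\ip\tau{\psi_R\tau}-\|\psi_R\tau\|^2=\|\chi_R\tau\|^2+\cE(R),\qquad\cE(R):=\iint K_R(x,y)\,\tau(dx)\tau(dy).
\end{equation}
Since $\widehat V(0)=2a$, we can fix a real Schwartz function $\eta$ with $\widehat\eta(0)=1$, $0\le\widehat\eta\le1$ and $\supp\widehat\eta\subset\{\widehat V\ge a\}$. By Lemma~\ref{l:form},
\begin{equation}\label{coer}
a\int(\sigma*\eta)^2\le\|\sigma\|^2\qquad(\sigma\in\cK).
\end{equation}

\begin{lem}\label{l:cacc}
If $\|\chi_R\tau\|^2+\cE(R)\le C$ for all $R\ge1$, then $\cE(R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $u:=\tau*\eta$. Every measure $\tau'$ satisfies $|\tau'*\eta|(x)\le CN(\tau')(1+\dist(x,\supp\tau'))^{-2}$. Taking $\tau'=\tau$, we see that $u$ is bounded on $\R$ and integrable on $(-\infty,0)$. Hence
\[
M(R):=\sup_{R'\ge R}\frac1{R'}\int_{-\infty}^{R'}u^2
\]
is bounded and non-increasing. Taking $\tau'=(1-\chi_R)\tau$ and using \eqref{coer}, we obtain
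\begin{equation}\label{c1}
\int_{-\infty}^Ru^2\le C\big(1+\|\chi_R\tau\|^2\big)\le C\big(1+|\cE(R)|\big).
\end{equation}
We show in Appendix~\ref{a:smooth} that
\begin{equation}\label{smooth}
\cE(R)=\iint K_R(x,y)u(x)u(y)\,dx\,dy+o(1)\qquad\text{as }R\to\infty.
\end{equation}
By Young's inequality, the region $(-\infty,4R]^2$ contributes to this integral at most
\[
C\,RM(R)\int_\R V(z)\min\{1,z^2/R^2\}\,dz=o(1)\,RM(R)
\]
in absolute value. Outside this region $K_R$ vanishes unless, up to symmetry, $x\le2R$ and $y>4R$. In that case $K_R\le V(y/2)$. By the Cauchy--Schwarz inequality,
\begin{gather*}
\int_{-\infty}^{2R}|u|\le C+2R\sqrt{M(R)},\\
\int_{4R}^\infty V(y/2)|u(y)|\,dy\le\sqrt{M(R)}\sum_{k\ge2}2^{k+1}R\,V(2^{k-1}R)\le8\sqrt{M(R)}\int_R^\infty V .
\end{gather*}
So there is a non-increasing function $\delta(R)\to0$ such that
\begin{equation}\label{c2}
|\cE(R)|\le\delta(R)\big(1+RM(R)\big).
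\end{equation}
Apply \eqref{c1} and \eqref{c2} at $R'\ge R$, divide by $R'$ and take the supremum. This gives $M(R)\le C/R+C\delta(R)M(R)$. Thus $RM(R)$ is bounded for large $R$, and \eqref{c2} completes the proof.
\end{proof}

\begin{lem}\label{l:DG}
Let $\mu_*$ be an equilibrium, and define $G$ by \eqref{G}. Then $D=G$ on $\cB_+$, and
\begin{equation}\label{dense}
G(\mu)=\lim_{R\to\infty}\Delta\big(\mu_*;\chi_R(\mu-\mu_*)\big)\qquad\text{whenever }G(\mu)<\infty.
\end{equation}
Moreover, there is no other equilibrium.
\end{lem}

\begin{proof}
Let $\mu\in\cB_+$ and $\tau:=\mu-\mu_*$. Every variation $\sigma$ of $\mu$ satisfies $\sigma\ge-\mu$. Hence, by \eqref{qe} and \eqref{norm},
\[
-\Delta(\mu;\sigma)=-\int\zeta\,d\sigma-\ip\tau\sigma-\tfrac12\|\sigma\|^2\le\int\zeta\,d\mu+\tfrac12\|\tau\|^2 .
\]
Thus $D\le G$. In particular, $D$ vanishes at every equilibrium.

Now let $D(\mu)<\infty$. The measure $-\psi_R\tau$ is a variation of $\mu$, because $\mu-\psi_R\tau=(1-\psi_R)\mu+\psi_R\mu_*$. Using \eqref{IMS} and $\zeta=0$ $\mu_*$-a.e., we get
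\[
D(\mu)\ge-\Delta(\mu;-\psi_R\tau)=\int\psi_R\zeta\,d\mu+\tfrac12\|\chi_R\tau\|^2+\tfrac12\cE(R).
\]
The first term on the right is non-negative, so $\cE(R)\to0$ by Lemma~\ref{l:cacc}. Together with the lower semicontinuity of the seminorm, this gives
\[
D(\mu)\ge\int\zeta\,d\mu+\tfrac12\limsup_R\|\chi_R\tau\|^2\ge\int\zeta\,d\mu+\tfrac12\liminf_R\|\chi_R\tau\|^2\ge G(\mu).
\]
Hence $D(\mu)=G(\mu)$ and $\|\chi_R\tau\|\to\|\tau\|$. Since $\Delta(\mu_*;\chi_R\tau)=\int\chi_R\zeta\,d\mu+\frac12\|\chi_R\tau\|^2$, we obtain \eqref{dense}.

If $\mu$ is also an equilibrium, then $D(\mu)=0$, so $\|\chi_R\tau\|\to0$. By \eqref{coer} we have $\tau*\eta=0$, and therefore $\widehat\tau$ vanishes near the origin. As $\tau$ is tempered and supported in $[0,\infty)$, the distribution $\widehat\tau$ is the boundary value of the Fourier--Laplace transform of $\tau$. This transform is holomorphic in the lower half-plane and bounded there by $C(1+|\im z|^{-1})$. Such a function vanishes identically if its boundary value vanishes on an interval \cite[Theorem 3.1.15]{Hor}. Thus $\tau=0$.
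\end{proof}

\subsection{Main result: $\Gamma$-convergence}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{Compactness.} This is contained in Lemma~\ref{l:comp}.

\smallskip
\textbf{Lower bound.} Let $\mu_{Y_n}\weakto\mu$ with $\liminf G_n(\mu_{Y_n})<\infty$. We pass to a subsequence which realises the lower limit. Then $\mu\in\cB_+$ by Lemma~\ref{l:comp}. For a variation $\sigma$ of $\mu$, take $Y_n'$ from Lemma~\ref{l:surg}. Since $H_n(Y_n')\ge\gamma\min E_n$,
\[
\liminf G_n(\mu_{Y_n})\ge\liminf\big(H_n(Y_n)-H_n(Y_n')\big)\ge-\Delta(\mu;\sigma).
\]
Hence $\liminf G_n(\mu_{Y_n})\ge D(\mu)$.

Let $Y_n^*$ be blown-up minimisers of $E_n$. By what we have just shown, every limit point of $\mu_{Y_n^*}$ satisfies $D=0$, and is thus an equilibrium. By Lemma~\ref{l:DG} the equilibrium $\mu_*$ is unique and $D=G$. This proves the lower bound, and also that $\mu_{Y_n^*}\weakto\mu_*$.

\smallskip
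\textbf{Upper bound.} Let $G(\mu)<\infty$. The measure $\sigma_R:=\chi_R(\mu-\mu_*)$ is a variation of $\mu_*$. Lemma~\ref{l:surg}, applied to $Y_n^*$, gives configurations with $\mu_{Y_n'}\weakto\mu_*+\sigma_R$ and $\limsup G_n(\mu_{Y_n'})\le\Delta(\mu_*;\sigma_R)$. Since $\mu_*+\sigma_R\weakto\mu$ as $R\to\infty$, we conclude by \eqref{dense} and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:F}]
Here $s=2a\rho_0$. Let $\nu\in\mathcal A$ and $\mu:=\rho_0\cL+\nu$, and let $\alpha:=\mu|_I$ for a bounded interval $I$. The function $\varphi:=\alpha_h*j_h(-\,\cdot)$ is non-negative, and satisfies $\|\varphi\|\le\|\alpha_h\|$ and $\ip\nu\varphi\ge\|\alpha_h\|^2-s\mu(I)$. We insert it in \eqref{norm} and let $h\downarrow0$. By lower semicontinuity of $V$,
\[
\ip\alpha\alpha\le\|\nu\|^2+2s\mu(I).
\]
Thus $\mu\in\cB_+$. For $|I|=r_0$ the left-hand side is at least $V(r_0)\mu(I)^2$, so $N(\nu)\le C(1+\|\nu\|)$.

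The function $g$ is continuous, non-increasing and integrable. Hence $|\int g\,d\nu|\le CN(\nu)$, and $\int g\,d\nu$ is continuous under vague convergence with bounded $N$. It follows that $F$ is bounded below and has vaguely compact sublevel sets. In particular it is lower semicontinuous and has a minimiser.

On $[0,\infty)$ we have $V*(\rho_0\cL)=s-g$. So \eqref{square} gives $F(\nu+\sigma)-F(\nu)=\Delta(\mu;\sigma)$ for every variation $\sigma$ of $\mu$. Therefore $G(\mu)=D(\mu)\le F(\nu)-\min F$, and the minimiser of $F$ is $\nu_*$. Conversely, if $\mu=\rho_0\cL+\nu$ is any measure with $G(\mu)<\infty$, then by \eqref{dense}
\[
G(\mu)=\lim_{R\to\infty}F\big(\nu_*+\chi_R(\nu-\nu_*)\big)-\min F\ge F(\nu)-\min F.\qedhere
\]
\end{proof}

\begin{rem}\label{r:T}
In \cite{GMPS} the first term of $F$ is $\frac12\|T\nu\|_2^2$, where $T$ is the Fourier multiplier with symbol $\widehat V^{1/2}$. This symbol is assumed there to be positive and in $W^{2,\infty}$, and $T\nu$ is defined by duality with $X=\{f\in H^1(\R):x^2f\in L^2(\R)\}$. The operator $T$ is bounded on $X$, and its range contains all $f$ with $\widehat f\in C_c^\infty$. Hence $TC_c^\infty$ is dense in $X$. Testing $T\nu$ with $T\varphi$ for $\varphi\in C_c^\infty$ shows that $\|T\nu\|_2^2$ equals \eqref{norm}. So the two definitions of $F$ agree.
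\end{rem}

\section{Expansion of the minimal energy}\label{s:exp}

In this section the assumptions of Theorem~\ref{t:exp} are in force.

\subsection{Preliminary results}
\emph{Rewriting the energy.} By convexity, $V''$ is a non-negative measure on $(0,\infty)$, and
\[
V(x)=\int(r-|x|)^+\,V''(dr),\qquad\int r^2\,V''(dr)=2a,\qquad\int r^3\,V''(dr)=6m_1 .
\]
Let $\Pi$ be the measure $dt\,V''(dr)$ on $\{r>0,\ t>-r/2\}$, and write $I=(t-r/2,t+r/2)$. Then
\begin{equation}\label{window}
V(x-y)=\Pi\{(t,r):x,y\in I\}\qquad(x\ge0,\ y\in\R).
\end{equation}
The convex function $\phi_\e(m):=\e\sum_{k\ge1}(m-k\e)^+$ equals $\e^2\binom k2$ at $m=k\e$, and is affine between these points. Counting the pairs in each interval $I$, and comparing with \eqref{CB}, we find
\begin{equation}\label{exact}
W_n(Y)=\int\phi_\e(\mu_Y(I))\,d\Pi,\qquad f_\e(\rho)=\int\phi_\e(r\rho)\,V''(dr).
\end{equation}
Since $\phi_\e'(m)=\e\lfloor m/\e\rfloor$ for a.e.\ $m\ge0$, the function $\phi_\e$ and its one-sided derivatives satisfy
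\begin{equation}\label{phi}
(m-\e)^+\le\phi'_{\e,\pm}(m)\le m,\qquad\tfrac14m\min\{m,\e\}\le\tfrac12m^2-\phi_\e(m)\le m\min\{m,\e\}.
\end{equation}

\emph{The minimiser of $E^\e$.} By \eqref{exact} and \eqref{phi}, $f_\e$ is convex and
\[
0\le2a\rho-f'_{\e,\pm}(\rho)\le(1+\rho)\int r\min\{r,\e\}\,V''(dr)=(1+\rho)\,o(1).
\]
For $\xi\in\R$, the maximisers of $\xi\rho-f_\e(\rho)$ over $\rho\ge0$ therefore form an interval $[\varrho_n^-(\xi),\varrho_n^+(\xi)]$. Its endpoints are the left- and right-continuous versions of a non-decreasing function. They vanish for $\xi<0$ and converge locally uniformly to $\xi^+/(2a)$. Choose $\lambda_n$ with
\[
\int_0^\infty\varrho_n^-(\lambda_n-U)\le1\le\int_0^\infty\varrho_n^+(\lambda_n-U).
\]
Let $\varrho_n$ be a convex combination of $\varrho_n^\pm$ for which $\rho^n:=\varrho_n(\lambda_n-U)$ has mass one. Then $\rho^n$ minimises $E^\e$, $\lambda_n\to\lambda$, and $\rho^n\to\rho_*$ uniformly. We fix $A$ with $U>\lambda+1$ on $[A,\infty)$, so that $\supp\rho^n\subset[0,A]$ for large $n$.

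\emph{Quantile configurations.} Let $\rho$ be a bounded probability density with compact support in $[0,\infty)$. Let $\tilde\rho:=\rho(\cdot/\gamma)$, extended by zero, and $Q(m):=\inf\{y\ge0:\int_0^y\tilde\rho\ge m\}$. For $\theta\in[0,1]$ we define
\[
Y^\theta:=\big(Q(\e(i-\theta))\big)_{i=1}^n,\qquad\cJ(t,r):=\frac1r\int_I\phi_\e(r\tilde\rho)-\phi_\e\Big(\int_I\tilde\rho\Big).
\]
By Jensen's inequality, $\cJ\ge0$.

\begin{lem}\label{l:quant}
We have $|\mu_{Y^\theta}(I)-\int_I\tilde\rho|\le\e$ for every interval $I$, and
\begin{equation}\label{mean}
\int_0^1H_n(Y^\theta)\,d\theta=\gamma E^\e(\rho)-\int\cJ\,d\Pi+\e\int V\tilde\rho .
\end{equation}
If $\rho$ depends on $n$ and converges uniformly to $\rho_*$, then $\int_{|t|<r/2}\cJ\,d\Pi\to c_0$.
\end{lem}

\begin{proof}
The set $Q^{-1}(I)$ is an interval of length $m=\int_I\tilde\rho$, which gives the first claim. For a.e.\ $\theta$, the number of points in $I$ is $\lfloor m/\e\rfloor$ or $\lceil m/\e\rceil$, and its mean is $m/\e$. Since $\phi_\e$ is affine between the corresponding masses, the mean of $\phi_\e(\mu_{Y^\theta}(I))$ is $\phi_\e(m)$. The mean of $\mu_{Y^\theta}$ is $\tilde\rho$, and the first term of $\cJ$ integrates to $\int f_\e(\tilde\rho)$. Hence \eqref{exact} gives \eqref{mean}.

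For $|t|<r/2$ put $l:=t+r/2$. Then $\cJ\le Cr^2$ and $\cJ\to\frac12\rho_0^2(lr-l^2)$. By dominated convergence the integral tends to $\frac1{12}\rho_0^2\int r^3\,V''(dr)=c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exp}}
\textbf{Upper bound.} Lemma~\ref{l:quant} with $\rho=\rho^n$ yields configurations $Y_n$ of $n$ points with $H_n(Y_n)\le\gamma e_n-c_0+o(1)$ and $\mu_{Y_n}\weakto\rho_0\cL$. By Theorem~\ref{t:main} and Corollary~\ref{c:F},
\[
\liminf\big(H_n(Y_n)-\gamma\min E_n\big)\ge F(0)-\min F=-\min F .
\]
Hence $\limsup\gamma(\min E_n-e_n)\le\min F-c_0$.

\smallskip
\textbf{Lower bound.} \emph{Step 1. Dual variables.} We have $\xi^+\in[f'_{\e,-}(\varrho_n(\xi)),f'_{\e,+}(\varrho_n(\xi))]$ for all $\xi$, where $f_\e$ is extended by zero to negative arguments. Write $\xi^+$ as a convex combination of the two endpoints with weights $1-\theta(\xi)$ and $\theta(\xi)$, taking $\theta(\xi)=0$ if they coincide. Set
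\[
P(\xi,r):=(1-\theta(\xi))\,\phi'_{\e,-}(r\varrho_n(\xi))+\theta(\xi)\,\phi'_{\e,+}(r\varrho_n(\xi)).
\]
Then $\int rP(\xi,r)\,V''(dr)=\xi^+$ by \eqref{exact}. Moreover $P$ is non-decreasing in $\xi$, because $\phi_\e$ is convex and $\theta$ is non-decreasing on each level set of $\varrho_n$. For $t\in\R$ define
\[
\xi_n(t):=\lambda_n-U(t^+/\gamma),\qquad p(t,r):=P(\xi_n(t),r),\qquad q:=p\,r\varrho_n(\xi_n)-\phi_\e(r\varrho_n(\xi_n)).
\]
Since $p$ is a subgradient, $\phi_\e(m)\ge pm-q$ for all $m$. By \eqref{phi} we have $0\le p\le Cr$ and $0\le q\le Cr^2$, and $p\to r\rho_0$ and $q\to\frac12r^2\rho_0^2$ locally uniformly in $t$. Both functions vanish for $t\ge\gamma A$. By the piecewise monotonicity of $U$, the total variation of $p(\cdot,r)$ is at most $Cr$. Finally,
\begin{equation}\label{qint}
\int\!\!\int_0^\infty q\,dt\,V''(dr)=\gamma\int_0^\infty\big((\lambda_n-U)\rho^n-f_\e(\rho^n)\big)=\gamma(\lambda_n-e_n).
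\end{equation}

Let $\kappa_L$ be the uniform probability density on $(-L/2,L/2)$, and let $\Phi_L$ be its distribution function. Fix $L\ge1$ and set $p^L:=\kappa_L*p$ and $q^L:=\kappa_L*q$, with convolution in $t$. Let $\mu_n$ be the blow-up of a minimiser of $E_n$. It has mass $\gamma$, $N(\mu_n)\le C$, and $\mu_n\weakto\mu_*$. We discard the interaction with the lock and use \eqref{exact} to obtain $\gamma(\min E_n-e_n)\ge T_1+T_2-T_3$, where
\begin{gather*}
T_1:=\int\big[\phi_\e(\mu_n(I))-p^L\mu_n(I)+q^L\big]\,d\Pi,\\
T_2:=\int p^L\mu_n(I)\,d\Pi-\int\xi_n\,d\mu_n,\qquad T_3:=\int q^L\,d\Pi-\gamma(\lambda_n-e_n).
\end{gather*}

\emph{Step 2. The term $T_1$.} The integrand is non-negative, and converges $\Pi$-a.e.\ to
\[
\tfrac12\big(\mu_*(I)-r\rho_0\big)^2=\tfrac12\big(\nu_*(I)-\rho_0|I^-|\big)^2,\qquad I^-:=I\cap(-\infty,0).
\]
From \eqref{window} and \eqref{norm} we get
\[
\int\nu_*(I)^2\,d\Pi\ge\|\nu_*\|^2,\qquad\rho_0\int\nu_*(I)\,|I^-|\,d\Pi=\int g\,d\nu_*,\qquad\int|I^-|^2\,d\Pi=2m_1,
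\]
where the middle integral converges absolutely. Fatou's lemma gives $\liminf T_1\ge\min F+2c_0$.

\emph{Step 3. The term $T_3$.} By \eqref{qint},
\[
T_3=\int\!\!\int_\R q(t,r)\big[\Phi_L(t+r/2)-\mathbf 1_{t>0}\big]\,dt\,V''(dr).
\]
The bracket is bounded by $1$, is supported in $[-(r+L)/2,L/2]$, and has integral $r/2$. By dominated convergence, $T_3\to\frac14\rho_0^2\int r^3\,V''(dr)=3c_0$.

\emph{Step 4. The term $T_2$.} Since $\int rp\,V''(dr)=\xi_n^+$, we have
\begin{equation}\label{T2}
T_2=\int\big(\kappa_L*\xi_n^+-\xi_n\big)\,d\mu_n+\int r\Big(\int(\kappa_r*\kappa_L-\kappa_L)*p(\cdot,r)\,d\mu_n\Big)V''(dr).
\end{equation}
The first integrand is non-negative on $[\gamma A,\infty)$, and is everywhere at least $\kappa_L*\xi_n-\xi_n$. The latter is $O(1/\gamma)$ on $[0,L]$. It is uniformly $o(1/\gamma)$ on $[L,\gamma A]$, because $\kappa_L$ is even and $U\in C^1$. So the first integral is at least $-o(1)$.

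Next, $\kappa_r*\kappa_L-\kappa_L$ is the derivative of $\omega:=\kappa_r*\Phi_L-\Phi_L$. We have $|\omega|\le\min\{1,r/L\}$, and $\omega$ vanishes at distance more than $r/2$ from $\{\pm L/2\}$. Therefore
\[
\sup_t\int|\omega(y-t)|\,\mu_n(dy)\le C(1+r)\min\{1,r/L\}.
\]
Moving the derivative onto $p$, whose total variation is at most $Cr$, we bound the absolute value of the second term in \eqref{T2} by
\[
C\int r^2(1+r)\min\{1,r/L\}\,V''(dr).
\]
This bound is independent of $n$ and tends to zero as $L\to\infty$. Letting first $n\to\infty$ and then $L\to\infty$ in Steps 2--4, we obtain $\liminf\gamma(\min E_n-e_n)\ge\min F-c_0$. This proves \eqref{expansion}. The $\Gamma$-convergence of $\gamma(E_n-e_n)+c_0$ now follows from Corollary~\ref{c:F}.

\smallskip
\textbf{The threshold \eqref{threshold}.} Extend $\rho_*$ by zero. It has compact support and is Lipschitz on $[0,\infty)$. So $\int(\rho_*(\cdot+h)-\rho_*)^2$ equals $\rho_0^2|h|+O(h^2)$ and is at most $C|h|$. Hence
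\[
\gamma\big(E(\rho_*)-E_\gamma(\rho_*)\big)=\frac\gamma4\int_\R V(z)\int_\R\big(\rho_*(x+z/\gamma)-\rho_*(x)\big)^2\,dx\,dz\to c_0 .
\]
Thus $\gamma(E_n-E_\gamma(\rho_*))$ differs from $\gamma(E_n-e_n)+c_0$ by the constant $-\gamma(E(\rho_*)-e_n)+o(1)$. It $\Gamma$-converges to $F$ exactly when this constant tends to zero. By minimality of $\rho^n$ and $\rho_*$,
\[
\int\big(a\rho_*^2-f_\e(\rho_*)\big)\le E(\rho_*)-e_n\le\int\big(a(\rho^n)^2-f_\e(\rho^n)\big).
\]
By \eqref{exact} and \eqref{phi}, $a\rho^2-f_\e(\rho)$ lies between $\frac14\min\{\rho,\rho^2\}\,d_\e$ and $\max\{\rho,\rho^2\}\,d_\e$, where $d_\e:=\int r\min\{r,\e\}\,V''(dr)$. Also $\int_0^\e V\le d_\e\le2\int_0^\e V$. So $E(\rho_*)-e_n$ is bounded above and below by positive multiples of $\int_0^\e V$. \qed

\section{Dislocation walls}\label{s:wall}

We now take $V$ and $U$ as in \eqref{wall}. This $V$ is strictly convex on $(0,\infty)$ and decays exponentially \cite{GPPS}, so all the results above apply. Here $a=\pi^2/6$, $s=\lambda=2\sqrt a$ and $\rho_*(x)=\rho_0(1-x/\lambda)^+$. Note that $\min F<0$, because $F(t\varphi)<0$ for non-zero $0\le\varphi\in C_c(0,\infty)$ and small $t>0$.

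\subsection{Rescaling of the energy}
Let $\bar x^n$ be the configuration given by $\int_0^{\bar x_i^n}\rho_*=i/n$. It was conjectured in \cite[Section 4.2]{GMPS} that $E_n(\bar x^n)-\min E_n$ is of order $1/\gamma_n$. For $\gamma_n=n^{1/4}$, $n^{1/2}$ and $n^{3/4}$, the last decay exponents computed there are $0.248$, $0.493$ and $0.552$, and the third value was left unexplained. By the next result, the limiting exponents are $\frac14$, $\frac12$ and $\frac12$.

\begin{prop}\label{p:gap}
In the regime \eqref{regime},
\[
E_n(\bar x^n)-\min E_n=\frac{|\min F|+o(1)}{\gamma_n}+\frac{1+o(1)}{8\sqrt a}\,\frac{\gamma_n^2}{n^2}.
\]
In particular, $\gamma_n(E_n-E_n(\bar x^n))$ $\Gamma$-converges to $F$ if and only if $\gamma_n\ll n^{2/3}$.
\end{prop}

\begin{proof}
By \eqref{expansion} it suffices to establish the following two statements.

\emph{Step 1. $\gamma E_n(\bar x^n)=\gamma E^\e(\rho_*)-c_0+o(1)$.} We apply Lemma~\ref{l:quant} with $\rho=\rho_*$, so that $Y^0=\gamma\bar x^n$. The function $Q$ is convex with $Q'\ge1/\rho_0$, and $Y^1\subset Y^0\cup\{0\}$. Hence
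\[
0\le W_n(Y^\theta)-W_n(Y^0)\le W_n(Y^1)-W_n(Y^0)\le\e^2\sum_{k\ge1}V(k\e/\rho_0)\le a\rho_0\e .
\]
The same sum bounds the interaction of $Y^0$ with the lock, and $\int U(y/\gamma)\,\mu_{Y^\theta}(dy)$ varies by at most $\lambda\e$. So \eqref{mean} gives $H_n(Y^0)=\gamma E^\e(\rho_*)-\int\cJ\,d\Pi+O(\e)$.

It remains to show that $\int_{t>r/2}\cJ\,d\Pi\to0$. For $t>r/2$ let $w:=r\osc_I\tilde\rho$. Then $\cJ\le w(w+\e)$ by \eqref{phi}. Also $w\le Cr\min\{1,r/\gamma\}$ and $\int_{r/2}^\infty w\,dt\le\rho_0r^2$. Therefore
\[
\int_{t>r/2}\cJ\,d\Pi\le C\int r^2\big(\e+r\min\{1,r/\gamma\}\big)\,V''(dr)\to0 .
\]

\emph{Step 2. $\e^{-2}(e_n-E^\e(\rho_*))\to-1/(8\sqrt a)$.} Let $S(l):=-\sum_{k\ge1}\log(1-e^{-2kl})$, so that $\sum_{k\ge1}V(kl)=S(l)-lS'(l)$. The transformation law of the Dedekind eta function \cite[Theorem 3.1]{Apostol} reads
\[
S(l)=\frac{\pi^2}{12l}+\frac12\log\frac l\pi-\frac l{12}+S(\pi^2/l).
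\]
It gives $f_1'(u)=2au-\frac12\log(\pi u)-1+o(1)$ as $u\to\infty$. Since $f_\e'(\rho)=\e f_1'(\rho/\e)$ and $0\le f_1'(u)\le2au$, we can write
\[
f_\e'(\rho)=2a\rho-\e\Lambda_\e(\rho)+c_\e,\qquad\Lambda_\e(\rho):=\frac12\Big(1+\log\frac{\rho+\e}{\rho_0}\Big)+\mathfrak r(\rho/\e),
\]
where $c_\e$ is a constant, and $\mathfrak r$ is bounded and vanishes at infinity. For a probability density $\rho=\rho_*+\e v$ we have $\int v=0$, and therefore
\begin{equation}\label{second}
\frac{E^\e(\rho)-E^\e(\rho_*)}{\e^2}=\int\big(av^2-\bar\Lambda v\big)+\frac1\e\int(x-\lambda)^+v,\qquad\bar\Lambda:=\int_0^1\Lambda_\e\big((1-t)\rho_*+t\rho\big)\,dt .
\end{equation}
Suppose that $\rho\to\rho_*$ uniformly. Then $\bar\Lambda\le C$ everywhere, and $|\bar\Lambda|\le C+|\log\rho_*|$ on $(0,\lambda)$. By dominated convergence, $\bar\Lambda\to\Lambda_*:=\frac12(1+\log(1-x/\lambda))$ in $L^2(0,\lambda)$. We have $\int_0^\lambda\Lambda_*=0$ and $\int_0^\lambda\Lambda_*^2=\lambda/4$.

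For $\rho=\rho^n$, the function $v$ is non-negative on $(\lambda,\infty)$ and vanishes there outside a set of measure $o(1)$. Completing the square, we see that the lower limit of \eqref{second} is at least $-\frac1{4a}\int_0^\lambda\Lambda_*^2=-1/(8\sqrt a)$. For the opposite bound, insert a fixed $v\in C_c(0,\lambda)$ with $\int v=0$, and then let $v\to\Lambda_*/(2a)$ in $L^2(0,\lambda)$.
\end{proof}

\subsection{The minimiser of $F$}
The computations in \cite[Section 4.3]{GMPS} show a region where $\nu_*$ is negative, and the question was raised whether there is more than one. We answer it by a Wiener--Hopf argument.

\begin{prop}
For every $R>0$, both $\nu_*^+$ and $\nu_*^-$ have positive mass in $(R,\infty)$.
\end{prop}

\begin{proof}
The function $w:=V*\mu_*$ is lower semicontinuous, so $w\le s$ on $\supp\mu_*$ by \eqref{eq}. On the closure of a bounded component of $\R\setminus\supp\mu_*$ it is convex, and on an unbounded one it decreases away from the support. Hence $w\le s$ on $\R$, and $w=s$ a.e.\ on $(0,\infty)$. On $(-\infty,0)$ the function $w$ is strictly increasing, convex and $O(e^{-|x|})$.

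Write $\tilde\tau(z):=\int e^{-zx}\,\tau(dx)$. For $0<\re z<1$, integration by parts gives
\[
z\tilde V(z)\tilde\mu_*(z)=\Theta(z):=s-w(0-)+\int_0^\infty e^{zx}w'(-x)\,dx .
\]
The function $\Theta$ is holomorphic for $\re z<1$, and $\Theta(0)=s$. If $\re z<0$, then $x\mapsto e^{x\re z}w'(-x)$ is positive and strictly decreasing, so its sine transform has no zero except at the origin. Thus $\Theta$ has no non-real zeros with $\re z<0$.

Termwise integration of $V(x)=\sum_{k\ge1}(2|x|+1/k)e^{-2k|x|}$ gives (see also \cite{GPPS})
\[
\tilde V(z)=\frac{\pi(\pi z-\sin\pi z)}{2z\sin^2(\pi z/2)} .
\]
Consequently $\tilde\nu_*(z)=z^{-1}\big(\Theta(z)/\tilde V(z)-\rho_0\big)$ extends meromorphically to $\mathbb C$, and it has no real poles. The odd entire function $\pi z-\sin\pi z$ has a zero other than $0$, since otherwise Hadamard's factorisation would make it a multiple of $z^3$. Such zeros lie on neither coordinate axis. Hence $\tilde\nu_*$ has a non-real pole with $\re z<0$.

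By Landau's theorem \cite[Chapter II, Theorem 5b]{Widder}, the Laplace transform of a non-negative measure on a half-line is singular at its abscissa of convergence, if the latter is finite. Suppose that $\nu_*$ had one sign on $(R,\infty)$. The transform of $\nu_*|_{(R,\infty)}$ differs from $\tilde\nu_*$ by an entire function, so it has no real singularity. It would therefore be entire, which contradicts the existence of a pole.
\end{proof}

\appendix

\section{Properties of the interaction form}\label{a:form}

We prove Lemma~\ref{l:form}. By (A1) there is a measure $\varpi\ge0$ on $(0,\infty)$ with $V(x)=\varpi((|x|,\infty))$. For non-negative $\alpha,\beta\in\cK$ and $h\in\R$ let
\[
c(h):=\iint V(x-y-h)\,\alpha(dx)\beta(dy)=\int(\alpha\otimes\beta)\{|x-y-h|<r\}\,\varpi(dr).
\]
With $I_k:=[kr,(k+1)r)$, the last integrand is at most
\[
\sum_{|k-l|\le1}\alpha(I_k)\beta(I_l-h)\le\frac32\sum_k\big(\alpha(I_k)^2+\beta(I_k-h)^2\big)\le\frac32(\alpha\otimes\alpha+\beta\otimes\beta)\{|x-y|<r\}.
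\]
This bound is $\varpi$-integrable and independent of $h$. In particular $\ip\alpha\beta<\infty$, so $\cK$ and $\cB$ are vector spaces.

We claim that $c$ is continuous. If $V(0)=\infty$, then $\alpha$ and $\beta$ have no atoms. The integrand is then continuous in $h$, and dominated convergence applies. If $V(0)<\infty$, we use the standard fact that a bounded integrable function with non-negative Fourier transform has an integrable transform. It follows that $V$ agrees a.e.\ with a continuous function, and by (A1) it does so everywhere. Again $c$ is continuous.

By bilinearity, $c$ is bounded and continuous for signed $\alpha,\beta\in\cK$. By \eqref{tail}, absolute convergence and continuity persist for $\alpha=\tau\in\cB$ and $\beta=\sigma\in\cK$. Hence $\ip\tau{\sigma_h}=\int c\,j_h\to c(0)=\ip\tau\sigma$. For $\alpha=\beta=\sigma$ the function $c$ is integrable, with $\widehat c=\widehat V|\widehat\sigma|^2\ge0$. Fourier inversion gives $c(0)=\int\widehat V|\widehat\sigma|^2$. Finally, $\|\sigma_h\|\to\|\sigma\|$ by dominated convergence in this formula. \qed

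\section{Technical step in the proof of Lemma~\ref{l:cacc}}\label{a:smooth}

We prove \eqref{smooth}. Let $\Sigma(R)$ be the sum of the oscillations of $K_R$ over all closed unit squares of the integer grid. For $(x,y)$ in a given square, $|K_R(x+h,y+h')-K_R(x,y)|$ is bounded by the sum of the oscillations over the squares within distance $|h|+|h'|$ of it. Therefore
\[
\iint\big|K_R(x+h,y+h')-K_R(x,y)\big|\,|\tau|(dx)|\tau|(dy)\le CN(\tau)^2(1+|h|+|h'|)^2\,\Sigma(R).
\]
Integrating against $|\eta(h)\eta(h')|$ and using $\int\eta=1$, we see that the error in \eqref{smooth} is at most $C\Sigma(R)$.

It remains to show that $\Sigma(R)\to0$. By symmetry it suffices to consider the squares $[i+d,i+d+1]\times[i,i+1]$ with $d\ge0$. For fixed $d$, the kernel $K_R$ vanishes on all but at most $R+d+2$ of them. If $d\le1$, then $K_R\le CV(x-y)(x-y)^2/R^2\le C/R^2$, because $|z|V(z)\le a$. These squares contribute $O(1/R)$.

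For $d\ge2$ put $t_d:=\min\{1,(d+1)/R\}$. On each square, $V(x-y)$ lies between $V(d+1)$ and $V(d-1)$. The factor $1-\cos(\vartheta_R(x)-\vartheta_R(y))$ is at most $Ct_d^2$, and its oscillation is at most $Ct_d/R$. This factor is constant unless one of the two defining intervals meets $(R,2R)$, which happens for at most $2R+4$ squares. Since $(R+d+2)t_d\le Cd$, we obtain
\[
\Sigma(R)\le\frac CR+C\sum_{d\ge2}t_d\Big(d\big[V(d-1)-V(d+1)\big]+V(d-1)\Big).
\]
The series without the factors $t_d$ converges, by summation by parts and (A2). Since $t_d\le1$ and $t_d\to0$ for each $d$, we conclude that $\Sigma(R)\to0$. \qed

\end{document}
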